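\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{A Converse to the Polynomial Method for Approximate Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Alman, Chu, Miller, Narayanan, Sellke and Song showed that an analytic function which, applied entry-wise, keeps every low-rank matrix at low rank must be a polynomial. Algorithms need only an \emph{approximately} low-rank output, and exact theorems say nothing about that. We prove the approximate converse. Let $f:[-1,1]\to\R$ be any bounded function.
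\begin{enumerate}
\item If $f$ is more than $(1+\eta)\eps$ away from all polynomials of degree less than $d$ on $[-1+\delta,1-\delta]$, then $f$ sends some matrix of rank at most $r$ to a matrix whose $\eps$-approximate rank is at least
\[
\frac{\eta^2}{36}\max\Big\{\Big\lfloor\frac{\delta(r-4)}{8d}\Big\rfloor^{d},\ \Big(\frac{\delta d}{2r}\Big)^{r-5}\Big\}\qquad(r\ge6).
\]
For fixed $\delta,\eta$ this equals $\binom{r+d}{d}^{1-o(1)}$ when $r\to\infty$ and $d/r$ tends to $0$ or to $\infty$. It thus matches the rank $\binom{r+d}{d}$ given by a polynomial of degree $d$.
\item A corresponding bound holds for $n\times n$ matrices, including those of rank $\lceil\log_2n\rceil+1$.
\item The margin $\delta$ cannot be removed from the sharp bound: for $e^{-k^2(1-t)}$, a geometric factorization beats the polynomial method in the exponent. Without a margin, a bound with about $\sqrt r$ in place of $r$ always holds.
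\end{enumerate}
\end{abstract}

\section{Introduction}

The polynomial method produces a low-rank approximation of an entry-wise function of a low-rank matrix by first approximating the function with a polynomial. We show that this is close to the best possible approach for every bounded function, apart from an effect at the ends of its domain. Section~\ref{sec:i1} states the main theorem. Section~\ref{sec:i2} treats matrices of a prescribed size, and Section~\ref{sec:i3} treats the ends of the interval. Section~\ref{sec:tech} explains the proofs and their relation to earlier techniques.

\subsection{Approximately Preserving Low Rank}\label{sec:i1}

We write $M^f$ for the matrix with entries $f(M_{i,j})$. Two matrices are \emph{within $\eps$} if corresponding entries differ by at most $\eps$.

\begin{definition}[Approximate rank and approximation error]
Let $\rank_\eps(A)$ be the least rank of a real matrix within $\eps$ of $A$. For $f:[-1,1]\to\R$ and $T\subseteq[-1,1]$, put
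\[
R_\eps(f,r)=\sup_M\rank_\eps(M^f),\qquad E_{<d}(f;T)=\inf_{\deg p<d}\ \sup_{t\in T}|f(t)-p(t)|,
\]
where $M$ ranges over all finite matrices of rank at most $r$ with entries in $[-1,1]$.
\end{definition}

Any other bound on the entries reduces to this one by rescaling $f$. Expanding $p(\ip xy)$ into monomials in $x\in\R^r$ gives the standard upper bound.

\begin{fact}[The polynomial method]\label{fact:poly}
If $f$ is within $\eps$ of a polynomial of degree $d$ on $[-1,1]$, then $R_\eps(f,r)\le\binom{r+d}{d}$.
\end{fact}

This is the basis, for example, of the fast attention algorithm of Alman and Song~\cite{as23}.

For $\eps=0$ the converse is well understood. Alman, Chu, Miller, Narayanan, Sellke and Song~\cite{acm20} proved that if $f$ is analytic and $M^f$ is singular for all $n\times n$ matrices $M$ of rank at most $\lceil\log_2n\rceil+1$, then $f$ is a polynomial of degree at most $\lceil\log_2n\rceil$. The later version~\cite{cam24} allows piecewise continuous $f$. Under regularity assumptions, Atzmon and Pinkus~\cite{ap03} and Guillot, Khare and Rajaratnam~\cite{gkr17} had already classified the functions that map one rank bound to another.

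The authors of~\cite{cam24} read their theorem as evidence that low-rank fast attention is limited to functions with good polynomial approximations. An exact theorem cannot establish this. It treats $e^t$, for which the method works very well, in the same way as a step function.

\begin{question}\label{q:main}
If $M^f$ is close to a low-rank matrix whenever $M$ has low rank, must $f$ be equally close to a low-degree polynomial? Is $\binom{r+d}{d}$ the right trade-off between rank and degree?
\end{question}

\subsubsection{Main Result}

We answer both parts affirmatively on every interval that stays away from $\pm1$. The function need not be continuous or even measurable, and the bound does not depend on $\|f\|_\infty/\eps$.

\begin{theorem}[Approximate converse to the polynomial method]\label{thm:main}
Let $f:[-1,1]\to\R$ be bounded. Let $r\ge6$, $d\ge1$, $\eps\ge0$ and $\delta,\eta\in(0,1)$. If
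\[
E_{<d}(f;[-1+\delta,1-\delta])>(1+\eta)\eps,
\]
then
\[
R_\eps(f,r)\ \ge\ \frac{\eta^2}{36}\max\Big\{\Big\lfloor\frac{\delta(r-4)}{8d}\Big\rfloor^{d},\ \Big(\frac{\delta d}{2r}\Big)^{r-5}\Big\}.
\]
\end{theorem}

For comparison, $\binom{r+d}{d}$ is at most $(2er/d)^d$ when $d\le r$, and at most $(2ed/r)^r$ when $d\ge r$.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item Fix $\delta$ and $\eta$. Under the hypothesis of Theorem~\ref{thm:main}, $R_\eps(f,r)\ge\binom{r+d}{d}^{c}$ for all $d$ and all $r\ge r_0$, where $c>0$ and $r_0$ depend only on $\delta,\eta$. One may take $c=1-o(1)$ if $r\to\infty$ and $d/r$ tends to $0$ or to $\infty$.
\item Fix a continuous $f$ and $\eps>0$. If the least degree of a polynomial within $\eps$ of $f$ on $[-1,1]$ is $d\ge1$, then $R_\eps(f,r)=\Theta(r^d)$ as $r\to\infty$.
\end{enumerate}
\end{corollary}

The factor $1+\eta$ cannot be replaced by a constant below $1$, because Fact~\ref{fact:poly} gives rank $O(r^{d-1})$ at error $E_{<d}(f;[-1,1])$. Boundedness cannot be dropped either. A nonzero derivation $f$ of the field $\R$ is unbounded on every interval, yet the Leibniz rule gives $\rank(M^f)\le2\rank(M)$.

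The case $\eps=0$ recovers the exact converse. Suppose $f:\R\to\R$ is locally bounded and $M^f$ is singular for all $n\times n$ matrices of rank at most $r$, where $r\ge6$. Then $R_0<n$ for every rescaling of $f$, so the second bound forces $f$ to be a polynomial. The known rank count for polynomials~\cite{ap03,gkr17} then bounds its degree.

\subsection{Matrices of a Given Size}\label{sec:i2}

The definition of $R_\eps$ allows matrices of any size. In~\cite{acm20}, as in many algorithms, the size is $n$ and the rank is about $\log n$. The approximate rank is then at most $n$ as well.

\subsubsection{Main Result}

\begin{theorem}[Matrices of size $n$]\label{thm:size}
There is an absolute constant $C$ with the following property. Let $f:[-1,1]\to\R$ be bounded, let $n,r,d\ge1$ and $\eps\ge0$, and suppose $E_{<d}(f;[-\frac12,\frac12])>8\eps$. Then some $n\times n$ matrix $M$ of rank at most $r$, with entries in $[-1,1]$, has
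\[
\rank_\eps(M^f)\ge C^{-d}\min\{n,(r/d)^d\}.
\]
\end{theorem}

Taking $d$ to be a small multiple of $\log n$ gives an approximate form of the theorem of~\cite{acm20}. There is an absolute $c>0$ such that, for large $n$, if $\rank_\eps(M^f)\le n^c$ for all such $M$ of rank at most $\lceil\log_2n\rceil+1$, then $f$ is within $8\eps$ on $[-\frac12,\frac12]$ of a polynomial of degree less than $\log_2n$. If the hypothesis covers ranks up to $C_\gamma\log n$, for a suitable $C_\gamma$, then $n^c$ can be replaced by $n^{1-\gamma}$, for any fixed $\gamma>0$.

\subsection{The Ends of the Interval}\label{sec:i3}

One would like Theorem~\ref{thm:main} to hold on the whole interval, with an absolute constant in place of $\delta$. That statement is false, but a weaker bound survives.

\subsubsection{Main Results}

\begin{theorem}[No margin]\label{thm:nomargin}
Let $f:[-1,1]\to\R$ be bounded, and let $r\ge12$, $d\ge1$, $\eps\ge0$ and $\eta\in(0,1)$. If $E_{<d}(f;(-1,1))>(1+\eta)\eps$, then
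\[
R_\eps(f,r)\ge\frac{\eta^2}{36}\binom{\lfloor\sqrt{r-3}\rfloor+d-2}{d}.
\]
\end{theorem}

\begin{theorem}[Beating the polynomial method at an endpoint]\label{thm:end}
Let $f_k(t)=e^{-k^2(1-t)}$ with $k\ge3$. Every polynomial within $1/4$ of $f_k$ on $(-1,1)$ has degree at least $k/3$. However, for fixed $r$ and $\eps\in(0,1)$,
\[
R_\eps(f_k,r)=O\big(k^{2(r+1)/3}\log k\big).
\]
\end{theorem}

For $r\ge18$ this is $o(k^{r-5})$, so the second bound of Theorem~\ref{thm:main} does need a margin. We leave open whether $R_\eps(f,r)\ge\binom{r+d}{d}^{\Omega(1)}$ holds without a margin for all $d$ and large $r$. Theorem~\ref{thm:nomargin} proves this for $d\le r^{1/2-\gamma}$, for each fixed $\gamma>0$.

\section{Technique Overview}\label{sec:tech}

\subsection{Key Lemma}

Suppose $L$ has low rank and is close to $M^f$. Averaging $L$ over the entries where $M=t$ gives a number close to $f(t)$. We choose $M$ so that this average is nearly a polynomial in $t$.

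It is convenient to allow infinite index sets. For a kernel $F\in L^2(X\times Y)$, we write $\|F\|_2$ for its $L^2$ norm and $\|F\|_\op$ for the norm of the associated integral operator.

\begin{definition}[Gadget]\label{def:gadget}
An \emph{$(r,d,D)$-gadget on $T\subseteq[-1,1]$} consists of:
\begin{itemize}
\item compact metric spaces $X,Y$ with Borel probability measures;
\item a continuous $M:X\times Y\to[-1,1]$ which is a sum of at most $r$ products $u(x)v(y)$;
\item for each $t\in T$, a coupling $\pi_t$ of the two measures under which $M=t$ almost surely;
\item a closed subspace $V\subseteq L^2(X)$.
\end{itemize}
Let $\Pi$ be the orthogonal projection onto $V^\perp$, acting on kernels in the variable $x$. We require:
\begin{enumerate}
\item[(G1)] For $u\in V$ and $v\in L^2(Y)$, the map $t\mapsto\int uv\dd\pi_t$ agrees on $T$ with a polynomial of degree less than $d$.
\item[(G2)] For $u\perp V$, $v\in L^2(Y)$ and $t\in T$, we have $|\int uv\dd\pi_t|\le D^{-1/2}\|u\|_2\|v\|_2$.
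\item[(G3)] For every continuous $h:[-1,1]\to\R$, the kernel $F=\Pi\,h(M)$ has $\|F\|_\op^2\le\|F\|_2^2/D$.
\end{enumerate}
\end{definition}

\begin{lemma}[Key lemma]\label{lem:key}
Take an $(r,d,D)$-gadget on $T$ and a continuous $h:[-1,1]\to\R$. Let $L=\sum_{a=1}^Ru_a(x)v_a(y)$, with bounded Borel factors and $R\le D/4$, and suppose $|L-h(M)|\le\eps$ everywhere. Then there is a polynomial $q$ of degree less than $d$ such that
\[
\Big|\int L\dd\pi_t-q(t)\Big|\le3\eps\sqrt{R/D}\qquad\text{for all }t\in T.
\]
\end{lemma}

\paragraph{Warm-up: $d=1$.}
Let $X=\{\pm1\}^r$, $Y=\{\pm e_1,\dots,\pm e_r\}$, $M=\ip xy$ and $T=\{\pm1\}$. Let $V$ consist of the constants, and let $\pi_t$ be uniform on $\{M=t\}$. If $u$ has mean zero, its conditional mean given $y=\pm e_i$ is the Fourier coefficient $\widehat u(\{i\})$, up to sign. By Parseval's identity (G2) holds with $D=r$, and so does (G3). Hence an $\eps$-approximation of $M^f$ of rank $o(r)$ forces $|f(1)-f(-1)|\le(2+o(1))\eps$.

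\paragraph{Proof idea.}
The part of $L$ in $V$ contributes a polynomial. Condition (G3) says that $\Pi\,h(M)$ has a flat spectrum, so it can be close to low rank only if it is small. This bounds $\|\Pi L\|_2$ by $3\eps$, however large $h$ is, and (G2) finishes the argument.

\paragraph{Related Work.}
Averaging over level sets, with a polynomial part and a small remainder, is Razborov's method for symmetric predicates~\cite{r03}. The closest result on approximate rank is Sherstov's pattern matrix theorem~\cite{s11}. It turns a Boolean function on $m$ bits with $\eps'$-approximate degree $d$ into a matrix, built on $r$ bits, whose $\eps$-approximate rank is at least $(\frac{\eps'-\eps}{1+\eps})^2(r/m)^d$. We use his device of selecting one coordinate from each block. For one fixed continuous $f$, his argument on a fine grid also gives part 2 of Corollary~\ref{cor:main}. The grid and the prefactor then depend on $f$, however, and the argument requires $d\le r$.

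Daniely~\cite{d17} used the flat spectrum of $f(\ip xy)$ on the sphere to prove lower bounds in terms of $L^2$ polynomial approximation. Spherical averaging operators also appear in the work of Klartag and Regev~\cite{kr11}. Conditional running-time lower bounds for entry-wise transforms are proved in~\cite{as23,sswz23}. Sui, Zhang and Tang~\cite{szt26} study the rank of normalized softmax under row-wise $\ell_1$ error, using approximation of convex bodies.

\subsection{The Approximate Converse}

We build three gadgets. For $d$ much larger than $r$ we use the sphere. For Theorem~\ref{thm:nomargin} we use the orthogonal group. For $d$ much smaller than $r$ we use a pattern matrix with only $O(d/\delta)$ blocks. Bits alone would reach only a coarse grid of values of $t$. We reach all values by splitting the fractional part into $d$ additive secret shares, any $d-1$ of which carry no information about $t$.

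To handle arbitrary bounded $f$, we add a matrix of rank three whose small entries can be shifted without visibly changing any low-rank average. This corrects the discretization error exactly, so no regularity of $f$ is needed.

\subsection{Size and Endpoints}

For Theorem~\ref{thm:size} we show that distance from polynomials of degree less than $d$ is visible, up to a factor $4$, on an arithmetic progression of length $O(d)$. The classical theorem of Whitney, even with Sendov's bounded constants~\cite{w57,s87}, would lose a factor of order $2^d$ here. We then sample a pattern matrix down to size $n$.

For Theorem~\ref{thm:end} we use the fact that $1-M$ is nonnegative, so its rows and columns lie in dual cones. A volume count in these cones splits $M^{f_k}$ into a few rows, a few columns and a sparse remainder. The count is modelled on the duality between Macbeath regions used by Arya, Arya, da Fonseca and Mount~\cite{aafm20}.

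\begin{thebibliography}{99}
\small
\bibitem{acm20} J. Alman, T. Chu, G. Miller, S. Narayanan, M. Sellke and Z. Song. Metric transforms and low rank matrices via representation theory of the real hyperrectangle. arXiv:2011.11503.
\bibitem{as23} J. Alman and Z. Song. Fast attention requires bounded entries. \emph{NeurIPS}, 2023.
\bibitem{alsv13} N. Alon, T. Lee, A. Shraibman and S. Vempala. The approximate rank of a matrix and its algorithmic applications. \emph{STOC}, 2013.
\bibitem{aafm20} R. Arya, S. Arya, G. D. da Fonseca and D. M. Mount. Optimal bound on the combinatorial complexity of approximating polytopes. \emph{SODA}, 2020.
\bibitem{ah12} K. Atkinson and W. Han. \emph{Spherical Harmonics and Approximations on the Unit Sphere: An Introduction}. Springer, 2012.
\bibitem{ap03} A. Atzmon and A. Pinkus. Rank restricting functions. \emph{Linear Algebra Appl.} 372 (2003), 305--323.
\bibitem{cam24} T. Chu, J. Alman, G. Miller, S. Narayanan, M. Sellke and Z. Song. Metric transforms and low rank representations of kernels for fast attention. \emph{NeurIPS}, 2024.
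\bibitem{d17} A. Daniely. Depth separation for neural networks. \emph{COLT}, 2017.
\bibitem{gkr17} D. Guillot, A. Khare and B. Rajaratnam. Preserving positivity for rank-constrained matrices. \emph{Trans. Amer. Math. Soc.} 369 (2017).
\bibitem{jl84} W. B. Johnson and J. Lindenstrauss. Extensions of Lipschitz mappings into a Hilbert space. \emph{Contemp. Math.} 26 (1984).
\bibitem{kr11} B. Klartag and O. Regev. Quantum one-way communication can be exponentially stronger than classical communication. \emph{STOC}, 2011.
\bibitem{mp69} M. Minsky and S. Papert. \emph{Perceptrons}. MIT Press, 1969.
\bibitem{nn94} Yu. Nesterov and A. Nemirovskii. \emph{Interior-Point Polynomial Algorithms in Convex Programming}. SIAM, 1994.
\bibitem{o14} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge University Press, 2014.
\bibitem{p92} R. Paturi. On the degree of polynomials that approximate symmetric Boolean functions. \emph{STOC}, 1992.
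\bibitem{r03} A. A. Razborov. Quantum communication complexity of symmetric predicates. \emph{Izv. Math.} 67 (2003).
\bibitem{sswz23} T. Sarlos, X. Song, D. Woodruff and Q. Zhang. Hardness of low rank approximation of entrywise transformed matrix products. \emph{NeurIPS}, 2023.
\bibitem{s87} Bl. Sendov. On the theorem and constants of H. Whitney. \emph{Constr. Approx.} 3 (1987).
\bibitem{s11} A. A. Sherstov. The pattern matrix method. \emph{SIAM J. Comput.} 40 (2011).
\bibitem{szt26} Y. Sui, J. Zhang and Y. Tang. Intrinsic interaction geometry controls the low-rank complexity of softmax attention. arXiv:2608.28150.
\bibitem{w57} H. Whitney. On functions with bounded $n$th differences. \emph{J. Math. Pures Appl.} 36 (1957).
\end{thebibliography}

\appendix
\section*{Appendix}

\paragraph{Roadmap.}
Section~\ref{sec:prelim} collects standard facts. Section~\ref{sec:gadgets} constructs the gadgets. Section~\ref{sec:main} proves Theorem~\ref{thm:main}, Corollary~\ref{cor:main} and Theorem~\ref{thm:nomargin}. Sections~\ref{sec:size} and~\ref{sec:end} prove Theorems~\ref{thm:size} and~\ref{thm:end}. Section~\ref{sec:key} proves the key lemma.

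\section{Preliminaries}\label{sec:prelim}

\subsection{Polynomials}

For bounded $f$ and an interval $T$, the infimum defining $E_{<d}(f;T)$ is attained, and
\begin{equation}\label{eq:finite}
E_{<d}(f;T)=\sup\{E_{<d}(f;T_0):T_0\subseteq T\text{ finite}\}.
\end{equation}
Indeed, each condition $|p(t)-f(t)|\le c$ is closed, and the conditions at $d$ distinct points define a compact set of polynomials.

Let $p$ have degree at most $d$, and let $\|p\|=\max_{[-1,1]}|p|$. We use Bernstein's inequality $|p'(t)|\le d\|p\|/\sqrt{1-t^2}$, Markov's inequality $\|p'\|\le d^2\|p\|$, and Chebyshev's growth bound $\|p\|\le4^d\max_{[-1/2,1/2]}|p|$.

If $z\in\{0,1\}^m$ is uniform among the strings of weight $|z|=N$, then $\E\prod_{i\in J}z_i=\binom N{|J|}/\binom m{|J|}$. This is a polynomial in $N$ of degree $|J|$, a fact known as \emph{symmetrization}~\cite{mp69}.

\subsection{Factorizations}

\begin{fact}\label{fact:cramer}
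A finite matrix of rank at most $R$ with entries in $[-K,K]$ can be written as $\sum_{a=1}^Ru_a(x)v_a(y)$ with $|u_a|\le1$ and $|v_a|\le K$.
\end{fact}

To see this, take a minor of largest absolute value among those whose order is the rank. Let the $v_a$ be the rows through it, and apply Cramer's rule.

\begin{fact}[Johnson--Lindenstrauss~\cite{jl84}; see~\cite{alsv13}]\label{fact:jl}
If $A$ has at most $N$ rows and columns, $0<\eps<1$, $\Delta\ge1$, and $A_{i,j}=\ip{u_i}{v_j}$ with $\|u_i\|_2^2\le\Delta$ and $\|v_j\|_2\le1$, then $\rank_\eps(A)=O(\Delta\eps^{-2}\log(2N))$.
\end{fact}

\subsection{Harmonic Analysis}\label{sec:harm}

On a product probability space, each $u\in L^2$ has an orthogonal Efron--Stein decomposition $u=\sum_Ju_J$. The term $u_J$ depends only on the coordinates in $J$, and $\E[u\mid x_I]=\sum_{J\subseteq I}u_J$~\cite[Chapter 8]{o14}.

The following facts about the sphere $S^{n-1}$, $n\ge3$, are classical; see~\cite[Chapter 2]{ah12}. The space $L^2(S^{n-1})$ is the orthogonal sum of the spaces $H_j$ of spherical harmonics of degree $j$. These are pairwise inequivalent representations of $O(n)$, irreducible over $\mathbb C$, and
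\[
\dim H_j\ge\binom{n+j-2}{j}.
\]
Let $\nu$ be the law of one coordinate of a uniform point. Let $P_j$ be the orthogonal polynomials for $\nu$, with $P_j(1)=1$. Then $|P_j|\le1$ on $[-1,1]$, and $P_j(\ip{\cdot}{y})\in H_j$. By the Funk--Hecke formula, each kernel $h(\ip xy)$ acts on $H_j$ as a scalar, and the average of $u\in H_j$ over $\{x:\ip xy=t\}$ is $P_j(t)u(y)$. Finally, Laplace's formula states that
\begin{equation}\label{eq:laplace}
P_j(t)=\E\big(t+iw\sqrt{1-t^2}\big)^j,
\end{equation}
where $w$ is one coordinate of a uniform point of $S^{n-2}$.

\subsection{Barriers}

\begin{fact}[Self-concordant barriers {\cite[Chapter 2]{nn94}}]\label{fact:barrier}
Let $K\subset\R^n$ be a closed convex cone with nonempty interior which contains no line. There is a $C^3$ function $\Phi$ on $\operatorname{int}K$ with positive definite Hessian such that, for $a\in\operatorname{int}K$ and $\|h\|_a^2=h^\top\Phi''(a)h$:
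\begin{enumerate}
\item[(B1)] if $\|h\|_a<1$, then $a+h\in\operatorname{int}K$;
\item[(B2)] if $\|a'-a\|_a\le\frac12$, then $\frac12\|h\|_a\le\|h\|_{a'}\le2\|h\|_a$ for all $h$;
\item[(B3)] $\ip{\nabla\Phi(a)}{a'-a}\le Cn$ for all $a'\in K$, where $C$ is an absolute constant.
\end{enumerate}
\end{fact}

\section{Three Gadgets}\label{sec:gadgets}

The first gadget serves small degrees, the second serves large degrees, and the third reaches the endpoints. Every space carries its uniform measure.

\subsection{A Pattern Matrix with Secret Shares}

\begin{lemma}\label{lem:cube}
Let $\delta\in(0,1)$ and $\ell=\lfloor\delta(r-1)/(4d)\rfloor\ge1$. There is an $(r,d,\ell^d)$-gadget on $[-1+\delta,1-\delta]$.
\end{lemma}

\begin{proof}
\textbf{The kernel.} Define $m$ by $m+d+1=\lceil2(d+1)/\delta\rceil$, so that $m+d\le4d/\delta$. Let
\[
X=\{0,1\}^{m\times\ell}\times[0,1]^{d\times\ell},\qquad Y=[\ell]^{m+d}\times\{0,1\}^m\times[0,1].
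\]
A point $x\in X$ has $m+d$ blocks of $\ell$ coordinates. In $y=(\sigma,w,\beta)$, the vector $\sigma$ selects one coordinate from each block. Write $\xi\in\{0,1\}^m$ and $\alpha\in[0,1]^d$ for the selected coordinates of $x$, and set
\[
M(x,y)=\frac{2}{m+d+1}\Big(|\xi\oplus w|+\sum_{i=1}^d\alpha_i+\beta\Big)-1\in[-1,1].
\]
For fixed $y$ this is affine in $x$. So $M$ has rank at most $(m+d)\ell+1\le r$.

\textbf{The couplings.} For $|t|\le1-\delta$, let $s=(1+t)(m+d+1)/2$, which lies in $[d+1,m]$. To sample from $\pi_t$, choose $\sigma$, $w$, $\alpha$ and all unselected coordinates independently and uniformly. Write
\[
s-\sum_i\alpha_i=N+\beta,\qquad N\in\{0,\dots,m\},\quad\beta\in[0,1).
\]
Choose $z\in\{0,1\}^m$ uniformly of weight $N$, and put $\xi=z\oplus w$. Then $M=t$.

Since $w$ is uniform and independent of $\sigma$, $\alpha$, $z$ and the unselected coordinates, the pair $(x,\sigma)$ is uniform. Since each $\alpha_i$ is uniform modulo $1$, we also have:
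\begin{quote}
$(*)$ For every $t$, the variables $\sigma,w,\beta$, the unselected coordinates, and any $d-1$ of the $\alpha_i$ are independent and uniform.
\end{quote}
In particular $y$ is uniform, so $\pi_t$ is a coupling. Let $V$ be the sum of the Efron--Stein spaces with $|J|<d$.

\textbf{Condition (G1).} By linearity and density we may assume that $u$ and $v$ are bounded and that $u$ depends on fewer than $d$ coordinates. Fix $\sigma$, $w$ and the unselected coordinates. Then $u$ is a finite sum of terms $g(\alpha_I)\prod_{i\in J}z_i$ with $|I|+|J|<d$. By symmetrization, averaging over $z$ replaces the product by a polynomial of degree $|J|$ in $N=s-\beta-\sum_i\alpha_i$.

Expand this polynomial and multiply by $g(\alpha_I)v$. Each resulting term is a power $s^e$ with $e<d$, times a fixed function of $\beta$ and at most $|I|+|J|\le d-1$ of the $\alpha_i$. By $(*)$, the expectation of that function does not depend on $t$. So $\int uv\dd\pi_t$ is a polynomial of degree less than $d$ in $s$, and hence in $t$.

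\textbf{Condition (G2).} Let $u\perp V$, and let $u_\sigma$ be the conditional expectation of $u$ given the coordinates selected by $\sigma$. A fixed set of at least $d$ coordinates is entirely selected with probability at most $\ell^{-d}$. Therefore
\begin{equation}\label{eq:select}
\E_\sigma\|u_\sigma\|_2^2\le\ell^{-d}\|u\|_2^2.
\end{equation}
Under $\pi_t$, given $\sigma$, the unselected coordinates are independent of everything else. Thus $\int uv\dd\pi_t=\int u_\sigma v\dd\pi_t$. As $(x,\sigma)$ and $y$ are each uniform, Cauchy--Schwarz and~\eqref{eq:select} give (G2).

\textbf{Condition (G3).} The function $F_y=F(\cdot,y)$ lies in $V^\perp$ and depends only on the selected coordinates. So $\ip u{F_y}=\ip{(\Pi u)_\sigma}{F_y}$ for every $u\in L^2(X)$. By symmetry, $\E_{w,\beta}\|F_y\|_2^2=\|F\|_2^2$ for every $\sigma$. Hence
\[
\E_y\ip u{F_y}^2\le\E_\sigma\|(\Pi u)_\sigma\|_2^2\cdot\|F\|_2^2\le\ell^{-d}\|u\|_2^2\|F\|_2^2.\qedhere
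\]
\end{proof}

\subsection{The Sphere}

\begin{lemma}\label{lem:sphere}
For $r\ge3$ and $\delta\in(0,1)$, there is an $(r,d,(\delta d/r)^{r-2})$-gadget on $[-1+\delta,1-\delta]$.
\end{lemma}

\begin{proof}
Let $X=Y=S^{r-1}$, $M=\ip xy$ and $V=\bigoplus_{j<d}H_j$. Let $\pi_t$ be the rotation-invariant law on $\{M=t\}$. If $u_j,v_j$ are the components of $u,v$ in $H_j$, then
\[
\int uv\dd\pi_t=\sum_jP_j(t)\ip{u_j}{v_j}.
\]
This gives (G1).

For (G2), put $\mu=(r-2)/2$. In~\eqref{eq:laplace}, the variable $\zeta=1-w^2$ has density proportional to $\zeta^{\mu-1}(1-\zeta)^{-1/2}$ on $(0,1)$. The last factor is increasing, so $\zeta$ stochastically dominates a variable with density $\mu\zeta^{\mu-1}$. Let $j\ge d$, $|t|\le1-\delta$ and $a=j(1-t^2)/2\ge\delta d/2$. Then
\[
|P_j(t)|\le\E\big(1-(1-t^2)\zeta\big)^{j/2}\le\int_0^1e^{-a\zeta}\mu\zeta^{\mu-1}\dd\zeta\le\frac{\Gamma(\mu+1)}{a^\mu}\le\Big(\frac r{\delta d}\Big)^{\mu},
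\]
where we used $\Gamma(\mu+1)\le(\mu+1)^\mu$. This is (G2).

Finally, $F$ acts as a scalar on each $H_j$, and as zero for $j<d$. For $j\ge d$ we have $\dim H_j\ge\binom{r+j-2}{r-2}\ge(d/r)^{r-2}$. So each nonzero singular value has at least this multiplicity, which gives (G3).
\end{proof}

\subsection{The Orthogonal Group}

\begin{lemma}\label{lem:orth}
For $n\ge3$, there is an $(n^2,d,\binom{n+d-2}{d})$-gadget on $[-1,1]$.
\end{lemma}

\begin{proof}
Let $X=S^{n-1}\times S^{n-1}$, $Y=O(n)$ and $M((a,b),U)=\ip{Ua}b$. This is linear in $U$, so it has rank at most $n^2$. Under $\pi_t$, choose $a$ and $U$ independently, and then choose $b$ uniformly subject to $\ip{Ua}b=t$. Given $a$, the vector $Ua$ is uniform, and so is $b$. Thus $\pi_t$ is a coupling.

Write $u=\sum_ju_j$ with $u_j(a,\cdot)\in H_j$. Let $V$ consist of those $u$ with $u_j=0$ for $j\ge d$. Then
\[
\E_{\pi_t}[u\mid U]=\sum_jP_j(t)G_j(U),\qquad G_j(U)=\E_a\,u_j(a,Ua),
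\]
which gives (G1).

Take an orthonormal basis $(Z_i)$ of $H_j$. Write $u_j=\sum_ic_i(a)Z_i(b)$ and $Z_i(Ua)=\sum_{i'}\rho_{ii'}(U)Z_{i'}(a)$. Then $G_j=\sum_{i,i'}\ip{c_i}{Z_{i'}}\rho_{ii'}$. By Schur orthogonality and Bessel's inequality, the $G_j$ are mutually orthogonal and $\|G_j\|_2^2\le\|u_j\|_2^2/\dim H_j$. Since $|P_j|\le1$, this gives (G2) with $D=\binom{n+d-2}{d}$.

For (G3), let $p$ be the projection of $h$ in $L^2(\nu)$ onto the polynomials of degree less than $d$. Then $F=(h-p)(M)$ and $\|F\|_2=\|h-p\|_{L^2(\nu)}$. The product measure on $X\times Y$ equals $\int\pi_t\dd\nu(t)$. So for unit vectors $u,v$, condition (G2) gives
\[
|\E[Fuv]|=|\E[F\cdot\Pi u\cdot v]|\le D^{-1/2}\int|h-p|\dd\nu\le D^{-1/2}\|F\|_2.\qedhere
\]
\end{proof}

\section{Low Approximate Rank Forces a Polynomial}\label{sec:main}

We first construct the rank-three correction. We then extend the key lemma to all bounded functions and deduce the lower bounds.

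\subsection{Small Shifts Are Invisible}

\begin{lemma}\label{lem:shift}
For all $\gamma,\kappa\in(0,1)$ there is $\rho\in(0,\kappa)$ with the following property. For every finite $S\subset[-\rho,\rho]$ containing $0$, there are finite sets $\mathcal A,\mathcal B$, a matrix $W:\mathcal A\times\mathcal B\to[-\kappa,\kappa]$ of rank at most $3$, and probability distributions $\omega_s$ supported on $\{W=s\}$ for $s\in S$, such that
\[
|\E_{\omega_s}[uv]-\E_{\omega_0}[uv]|\le\gamma
\]
for all $s\in S$, $u:\mathcal A\to[-1,1]$ and $v:\mathcal B\to[-1,1]$.
\end{lemma}

It is essential that $\rho$ does not depend on $S$.

\begin{proof}
Let $N=\lceil8/\gamma^2\rceil$, $\theta=\gamma^2/8$, $\rho=\theta\kappa/(24N)$ and $I=\{1/N,2/N,\dots,1\}$. Identify an affine function $\phi$ on $[0,1]$ with the point $(\phi(0),\phi(1))\in\R^2$, and let $\Omega=[-\kappa/3,\kappa/3]^2$. For $s\in S$ and distinct $b,b'\in I$, consider the affine function $g$ with $g(b)=-s$ and $g(b')=0$. Let $G$ be the finite set of these functions. Each has both coordinates at most $N\rho$ in absolute value.

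\textbf{An almost invariant set.} The group generated by $G$ is free abelian of finite rank. So it contains a finite box $Q$ in which the set $Q'$ of those $\phi\in Q$ with $\phi+G\not\subseteq Q$ has size at most $\theta|Q|/2$. Let $\Omega'$ consist of the points of $\Omega$ within $N\rho$ of its boundary. It has at most a $\theta/4$ fraction of the area.

For $z\in\R^2$, call a point of $(Q+z)\cap\Omega$ \emph{bad} if it lies in $Q'+z$ or in $\Omega'$. Integrated over $z$, the number of points is $|Q|\operatorname{area}(\Omega)$, and the number of bad points is at most $3\theta/4$ times this. So for some $z$, the set $\mathcal B=(Q+z)\cap\Omega$ is nonempty and has at most $\theta|\mathcal B|$ bad points. Every other $\phi\in\mathcal B$ satisfies $\phi+G\subseteq\mathcal B$. Hence, for $\phi$ uniform in $\mathcal B$,
\begin{equation}\label{eq:folner}
|\E H(\phi+g)-\E H(\phi)|\le2\theta\|H\|_\infty\qquad\text{for all }g\in G\text{ and all bounded }H.
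\end{equation}

\textbf{The matrix.} Let $\mathcal A=\{(b,\phi(b)-s):b\in I,\ \phi\in\mathcal B,\ s\in S\}$ and $W((b,c),\phi)=\phi(b)-c$. This has rank at most $3$, and $|W|\le2\kappa/3+\rho\le\kappa$. Under $\omega_s$, choose $b\in I$ and $\phi\in\mathcal B$ independently and uniformly, and set $c=\phi(b)-s$.

Extend $u$ by zero, and put $\Delta_b(\phi)=u(b,\phi(b)-s)-u(b,\phi(b))$. By Cauchy--Schwarz,
\[
|\E_{\omega_s}[uv]-\E_{\omega_0}[uv]|^2\le\E_{b,b'}\E_\phi[\Delta_b\Delta_{b'}].
\]
The terms with $b=b'$ contribute at most $4/N$. For $b\ne b'$, take $g\in G$ with $g(b)=-s$ and $g(b')=0$, and put $H(\phi)=u(b,\phi(b))\Delta_{b'}(\phi)$. Then $\Delta_b\Delta_{b'}=H(\phi+g)-H(\phi)$, whose mean is at most $4\theta$ by~\eqref{eq:folner}. The total is at most $4/N+4\theta\le\gamma^2$.
\end{proof}

\subsection{From Gadgets to Bounded Functions}

\begin{prop}\label{prop:transfer}
Suppose there is an $(r,d,D)$-gadget on an interval $T$. Let $f:[-1,1]\to\R$ be bounded and let $\lambda,\eta\in(0,1)$. If $R_\eps(f,r+3)\le\eta^2D/36$, then $E_{<d}(f;\lambda T)\le(1+\eta)\eps$.
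\end{prop}

\begin{proof}
Put $R=R_\eps(f,r+3)$ and $K=\|f\|_\infty+\eps$, and fix $\gamma\in(0,1)$. Obtain $\rho$ from Lemma~\ref{lem:shift} with $\kappa=1-\lambda$ and accuracy $\gamma/(RK+1)$.

\textbf{Step 1: one approximation for many shifts.} Let $M_0$ be a finite matrix of rank at most $r$ with entries in $[-\lambda,\lambda]$. Let $S\subset[-\rho,\rho]$ be finite and contain $0$. We claim that there is a convex combination $\bar L$ of matrices of rank at most $R$, each within $\eps$ of $M_0^f$, such that
\begin{equation}\label{eq:robust}
|\bar L(x,y)-f(M_0(x,y)+s)|\le\eps+\gamma\qquad\text{for all }x,y\text{ and all }s\in S.
\end{equation}
Consider the matrix $M_0(x,y)+W(\alpha,\beta)$, with rows $(x,\alpha)$ and columns $(y,\beta)$. It has rank at most $r+3$ and entries in $[-1,1]$. By Fact~\ref{fact:cramer}, its image under $f$ is within $\eps$ of a matrix
\[
\sum_{a=1}^Ru_a(x,\alpha)v_a(y,\beta),\qquad|u_a|\le1,\quad|v_a|\le K.
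\]
Let $\bar L_s(x,y)$ be the average of this expression over $(\alpha,\beta)\sim\omega_s$. Then $\bar L_s$ is within $\eps$ of $f(M_0+s)$, and within $\gamma$ of $\bar L_0$. Each pair $(\alpha,\beta)$ in the support of $\omega_0$ gives a matrix of rank at most $R$ within $\eps$ of $M_0^f$. So $\bar L=\bar L_0$ proves the claim.

\textbf{Step 2: a continuous comparison function.} For a $1\times1$ matrix, the claim gives $|f(t+s)-f(t)|\le2\eps+\gamma$ whenever $|t|\le\lambda$ and $|s|\le\rho$. Cover $[-\lambda,\lambda]$ by finitely many relatively open intervals of length at most $\rho$. On each of them, $f$ is within $\eps+\gamma$ of a constant. A partition of unity joins these constants into a continuous $h$ with $|f-h|\le\eps+\gamma$ on $[-\lambda,\lambda]$.

\textbf{Step 3: applying the gadget.} Fix a finite $T_0\subset T$. Partition $X$ and $Y$ into finitely many Borel cells, so small that on each product of cells $\lambda M$ varies by at most $\rho$ and $h(\lambda M)$ varies by at most $\gamma$. Let $M_0$ be the restriction of $\lambda M$ to one representative from each cell. We view matrices indexed by cells as step functions on $X\times Y$. Apply Step 1 with
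\[
S=\{0\}\cup\big(\{\lambda t-M_0(x,y):t\in T_0,\ x\in X,\ y\in Y\}\cap[-\rho,\rho]\big).
\]
Each matrix in the convex combination is within $2(\eps+\gamma)$ of $h(\lambda M)$. Apply Lemma~\ref{lem:key} to each one, with the function $t\mapsto h(\lambda t)$, and average the resulting polynomials. We obtain $q$ of degree less than $d$ with
\[
\Big|\int\bar L\dd\pi_t-q(t)\Big|\le6(\eps+\gamma)\sqrt{R/D}\le\eta(\eps+\gamma)\qquad(t\in T).
\]
For $t\in T_0$ we have $\lambda t-M_0(x,y)\in S$ for $\pi_t$-almost every $(x,y)$. So~\eqref{eq:robust} gives $|\int\bar L\dd\pi_t-f(\lambda t)|\le\eps+\gamma$. Hence $E_{<d}(f;\lambda T_0)\le(1+\eta)(\eps+\gamma)$. Now use~\eqref{eq:finite} and let $\gamma\to0$.
\end{proof}

\subsection{Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda=1-\delta/2$. Apply Lemmas~\ref{lem:cube} and~\ref{lem:sphere} with rank $r-3$ and margin $\delta/2$. They give gadgets on $T=[-\lambda,\lambda]$ with
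\[
D=\Big\lfloor\frac{\delta(r-4)}{8d}\Big\rfloor^d\qquad\text{and}\qquad D\ge\Big(\frac{\delta d}{2r}\Big)^{r-5},
\]
respectively. If the floor is zero, the first bound is trivial. Since $\lambda T\supseteq[-1+\delta,1-\delta]$, the theorem follows from Proposition~\ref{prop:transfer}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We have $\log\binom{r+d}d\le\min\{d\log\frac{e(r+d)}d,\ r\log\frac{e(r+d)}r\}$. Comparing these two expressions with the two bounds of Theorem~\ref{thm:main} gives the statement with $c=1-o(1)$.

For the uniform statement, let $d_0=\lfloor\delta(r-4)/16\rfloor$. If $d\le d_0$, the base of the first bound is at least $2$ and is $\Omega_\delta(r/d)$. If $d\ge4r/\delta$, the base of the second is at least $2$ and is $\Omega_\delta(d/r)$. In between, $\log\binom{r+d}d=O_\delta(r)$, and the theorem applied with $d_0$ in place of $d$ gives $\eta^22^{d_0}/36$. In each case the factor $\eta^2/36$ is absorbed once $r$ is large.

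In part 2 we have $E_{<d}(f;[-1,1])>\eps$. By~\eqref{eq:finite} and continuity, the hypothesis of Theorem~\ref{thm:main} holds for some $\delta,\eta>0$. The upper bound is Fact~\ref{fact:poly}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nomargin}]
Suppose the bound fails. Lemma~\ref{lem:orth} with $n=\lfloor\sqrt{r-3}\rfloor$ and Proposition~\ref{prop:transfer} give $E_{<d}(f;[-\lambda,\lambda])\le(1+\eta)\eps$ for every $\lambda\in(0,1)$. By~\eqref{eq:finite}, the same holds on $(-1,1)$, a contradiction.
\end{proof}

\section{Hard Matrices of Size $n$}\label{sec:size}

We reduce the interval to a short arithmetic progression, and then sample a pattern matrix on that progression. Throughout this section, $m=2000d$.

\subsection{Useful Tools}

The first lemma is a discrete Bernstein inequality of the kind used by Paturi~\cite{p92}.

\begin{lemma}\label{lem:bern}
Let $\deg p\le d$, and let $G\subseteq[t-b,t+b]$ be a set within distance $b/(100d)$ of every point of that interval. If $|p|\le A$ on $G$, then $|p(t)|\le2A$ and $|p'(t)|\le6dA/b$.
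\end{lemma}

\begin{proof}
Assume $t=0$, $b=1$ and $p\ne0$. Let $w(x)=p(x)(1-x^2)^d$ and $S=\|w\|$. On $[-\frac12,\frac12]$ we have $|p|\le(4/3)^dS$, so $\|p\|\le(16/3)^dS$. Hence $|w(x)|\le(2/3)^dS$ when $7/8\le x^2\le1$, and $S$ is attained at a point with $|x|<0.94$.

By Bernstein's inequality, $|w'|\le10dS$ on $[-0.95,0.95]$. Comparing with a nearby point of $G$ gives $S\le A+S/10$, so $S\le2A$. Finally, $p(0)=w(0)$ and $|p'(0)|=|w'(0)|\le3dS$.
\end{proof}

\begin{lemma}\label{lem:ap}
Let $f$ be bounded. If $E_{<d}(f;G)\le\eps$ for every $(m+1)$-term arithmetic progression $G\subset[-1,1]$, then $E_{<d}(f;[-\frac12,\frac12])\le4\eps$.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the supremum of $E_{<d}(f;J')$, where $J'$ is the middle half of a closed interval $J\subseteq[-1,1]$. It is finite because $f$ is bounded. Fix $J$ and rescale it to $[-1,1]$. Let $G_0=\{-1+2j/m:0\le j\le m\}$. Choose $p$ of degree less than $d$ so that $g=f-p$ satisfies $|g|\le\eps$ on $G_0$.

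Let $|t|\le4/5$. On $[t-\frac1{10},t+\frac1{10}]$, the function $g$ is within $\Lambda$ of a polynomial of degree less than $d$. That polynomial is bounded by $\Lambda+\eps$ at the points of $G_0$ in this interval. By Lemma~\ref{lem:bern},
\[
|g(t)|\le3\Lambda+2\eps\qquad(|t|\le4/5).
\]

Now let $|t|\le1/2$ with $t\notin G_0$. Choose $s$ with $|s|\le1/m$ and $t+s\in G_0$. The progression $\{t+js:|j|\le m/2\}$ lies in $[-1,1]$. So there is a polynomial $q$ of degree less than $d$ with $|g(t+js)-q(j)|\le\eps$ for these integers $j$. For $|j|\le0.3m$ it follows that $|q(j)|\le3(\Lambda+\eps)$.

Lemma~\ref{lem:bern} with $b=m/4$ now gives $|q'|\le0.036(\Lambda+\eps)$ on $[0,1]$. Therefore
\[
|g(t)|\le|g(t+s)|+2\eps+|q(1)-q(0)|\le3\eps+0.036(\Lambda+\eps).
\]
Taking the supremum over $t$ and $J$ gives $\Lambda\le3\eps+0.036(\Lambda+\eps)$, and so $\Lambda\le4\eps$.
\end{proof}

\subsection{Main Result}

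\begin{proof}[Proof of Theorem~\ref{thm:size}]
Let $\ell=\lfloor\min\{(r-1)/m,\ n^{1/d}/C_1\}\rfloor$, where $C_1$ is a large absolute constant. If $\ell=0$, the claimed bound is at most $1$ for large $C$. A constant matrix with entry $t$, where $|f(t)|>\eps$, then suffices. So assume $\ell\ge1$.

\textbf{A witness.} By Lemma~\ref{lem:ap}, some progression $t_0,\dots,t_m$ has $E:=E_{<d}(f;\{t_j\})>2\eps$. Let $p$ be a best approximation on it, and let $g=f-p$. By linear programming duality, there are numbers $\psi_j$ with $\sum_j|\psi_j|=1$ and $\sum_j\psi_jg(t_j)=E$, such that $\sum_j\psi_jq(j)=0$ whenever $\deg q<d$.

As in~\cite{s11}, let $x\in\{0,1\}^{m\times\ell}$ and $y=(\sigma,w)\in[\ell]^m\times\{0,1\}^m$. Put $z_i=x_{i,\sigma_i}\oplus w_i$, and
\[
M(x,y)=t_{|z|},\qquad\Psi(x,y)=2^m\psi_{|z|}\Big/\binom m{|z|}.
\]
Then $M$ is affine in $x$, so it has rank at most $m\ell+1\le r$. Also $|\Psi|\le2^m$, $\E|\Psi|=1$ and $\E[\Psi g(M)]=E$.

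Call a character of $\{0,1\}^{m\times\ell}$ \emph{low} if it has degree less than $d$. There are at most $(em\ell/d)^d\le(6000\ell)^d$ low characters. By symmetrization, every column $\Psi_y$ is orthogonal to all of them. Consequently $\ip{\Psi_y}{\Psi_{y'}}=0$ unless $\sigma$ and $\sigma'$ agree in at least $d$ places. For independent $y,y'$, that event has probability at most $2^m\ell^{-d}$.

\textbf{Sampling.} Let $n'=2^N\in(n/2,n]$, so that $n'\ge(C_1\ell)^d/2$. Choose $n'$ columns independently and uniformly. As rows, take the $n'$ values, with multiplicity, of a uniformly random affine map $\mathbb F_2^N\to\mathbb F_2^{m\ell}$. These rows are uniform and pairwise independent.

From now on $M$ and $\Psi$ denote the sampled matrices. Inner products, norms and singular values are taken with respect to the uniform probability measures on rows and columns. Let $P$ be the orthogonal projection onto the span of the sampled low characters. We make three estimates.

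First, the averages of $|\Psi|$ and of $\Psi g(M)/E$ have mean $1$ and variance at most $2\cdot4^m/n'$. This is because two entries sharing neither a row nor a column are independent.

Second, each sampled character is a character of $\mathbb F_2^N$ up to sign. So a subset of the low characters forms an orthonormal basis of the range of $P$. The sampled inner product of a low character with a column of $\Psi$ has mean $0$ and variance at most $4^m/n'$. Hence $\E\|P\Psi\|_2^2\le(6000\ell)^d4^m/n'$.

Third, the fourth power of the Schatten norm $\|\Psi\|_{S_4}$ is the average of $\Psi_{i,j}\Psi_{i',j}\Psi_{i,j'}\Psi_{i',j'}$. Terms with $i\ne i'$ and $j\ne j'$ have expectation $\E_{y,y'}\ip{\Psi_y}{\Psi_{y'}}^2$, computed before sampling. Hence
\[
\E\|\Psi\|_{S_4}^4\le2^{4m}(2^m\ell^{-d}+2/n')\le2^{5m+1}\ell^{-d}.
\]

If $C_1$ is large enough, the inequalities of Chebyshev and Markov therefore give a sample with
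\[
\|\Psi\|_1\le1.01,\qquad\ip\Psi{M^g}\ge0.99E,\qquad\|P\Psi\|_2\le0.01,\qquad\|\Psi\|_{S_4}^4\le2^{5m+2}\ell^{-d}.
\]

\textbf{The rank bound.} Let $L$ have rank $R$ and be within $\eps$ of $M^f$. Put $A=L-M^p$, which is within $\eps$ of $M^g$. Then $\|A\|_2\le1.5E$ and $\ip\Psi A\ge0.99E-1.01\eps\ge0.48E$. Also $|\ip\Psi{PA}|\le0.015E$.

The columns of $M^p$ lie in the range of $P$, so $(I-P)A=(I-P)L$ has rank at most $R$. H\"older's inequality for singular values gives
\[
0.46E\le\ip\Psi{(I-P)A}\le\|\Psi\|_{S_4}\,R^{1/4}\cdot1.5E.
\]
Thus $R\ge2^{-O(d)}\ell^d\ge C^{-d}\min\{n,(r/d)^d\}$. Repeating rows and columns makes $M$ an $n\times n$ matrix.
\end{proof}

\section{Beating the Polynomial Method at an Endpoint}\label{sec:end}

In this section, implied constants depend only on $r$ and $\eps$.

\begin{proof}[Proof of Theorem~\ref{thm:end}]
If $p$ is within $1/4$ of $f_k$, then $\|p\|\le5/4$ and $p(1)-p(1-2/k^2)\ge1/3$. Markov's inequality gives $\frac54(\deg p)^2\ge k^2/6$, so $\deg p\ge k/3$.

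\textbf{Two dual cones.} Let $M$ have rank at most $r$ and entries in $[-1,1]$. Put $n=r+1$ and $B_{i,j}=1+k^2(1-M_{i,j})\in[1,3k^2]$. We must approximate the matrix with entries $e^{1-B_{i,j}}$. By Fact~\ref{fact:cramer} and rescaling, $B_{i,j}=\ip{a_i}{b_j}$ for vectors in $\R^n$ of length at most $\Lambda=k\sqrt{3n}$.

Let $\rho=1/(4\Lambda)$, and let $K$ be the closed convex cone generated by the balls of radius $\rho$ about the $a_i$. Since $B_{i,j}\ge1>2\rho\Lambda+\rho^2$, the dual cone $K^*$ contains the balls of radius $\rho$ about the $b_j$. So Fact~\ref{fact:barrier} applies to both cones.

Let $\Phi$ be the barrier of $K$, and let $\tau=\eps/50$. Define
\[
v_i=(\det\Phi''(a_i))^{-1/2},\qquad W_i=\{a:\|a-a_i\|_{a_i}\le\tau\}\subset K.
\]
The ellipsoid $W_i$ has volume $\Theta(v_i)$. Define $v_j^*$ and $W_j^*$ in the same way from $K^*$ and $b_j$. By (B1), $a\pm h\in K$ whenever $\|h\|_a\le1$. Hence
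\begin{equation}\label{eq:dikin}
|\ip hb|\le\|h\|_a\ip ab\qquad(a\in\operatorname{int}K,\ b\in K^*,\ h\in\R^n),
\end{equation}
and the same holds with the two cones exchanged.

\textbf{Step 1: rounding.} Keep a maximal set of rows whose ellipsoids $W_i$ are pairwise disjoint. For any other row $i'$, the ellipsoid $W_{i'}$ meets the ellipsoid $W_i$ of some kept row. Two applications of (B2) give $\|a_{i'}-a_i\|_{a_i}\le5\tau$. By~\eqref{eq:dikin}, $B_{i',j}/B_{i,j}\in[1-5\tau,1+5\tau]$ for all $j$.

Replace row $i'$ by row $i$, and treat the columns likewise. The function $e^{1-z}$ is $1$-Lipschitz in $\log z$, so the entries $e^{1-B_{i,j}}$ change by at most $12\tau\le\eps/4$. It remains to approximate the submatrix of kept rows and columns within $3\eps/4$.

Let $v_0=k^{-n/3}$. Call a kept row \emph{thin} if $v_i\le v_0$, and \emph{fat} otherwise. Classify the kept columns in the same way.

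\textbf{Step 2: there are few thin rows and columns.} We have $W_i\subseteq(1-\tau)a_i+K$. So $K$ contains the ball of radius $\rho/2$ about each point of $W_i$. By (B3), $\|\nabla\Phi\|_2=O(k)$ on $W_i$.

The map $\nabla\Phi$ is injective because $\Phi$ is strictly convex. So the sets $\nabla\Phi(W_i)$ for kept rows are disjoint subsets of a ball of volume $O(k^n)$. By (B2), each has volume
\[
\int_{W_i}\det\Phi''=\Omega(1/v_i).
\]
There are therefore $O(k^nv_0)=O(k^{2n/3})$ thin rows. The same bound holds for thin columns. We represent all entries in thin rows and columns exactly, at a cost of $O(k^{2n/3})$ in rank.

\textbf{Step 3: the remainder is sparse.} Let $A=1+\ln(4/\eps)$. In the submatrix of fat rows and fat columns, set to zero the entries with $B_{i,j}>A$. This causes error at most $\eps/4$.

Fix a fat row $i$, and let $j$ be a fat column with $B_{i,j}\le A$. By the dual form of~\eqref{eq:dikin}, every $b\in W_j^*$ has $\ip{a_i}b\le2A$. Then~\eqref{eq:dikin} shows that
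\[
W_j^*\subseteq\{b:|\ip hb|\le2A\|h\|_{a_i}\text{ for all }h\}.
\]
The right side is an ellipsoid of volume $O(1/v_i)=O(1/v_0)$. The sets $W_j^*$ are disjoint and have volume $\Omega(v_0)$. So row $i$ has $O(v_0^{-2})=O(k^{2n/3})$ nonzero entries, each at most $1$.

\textbf{Step 4: random projection.} Every $a\in W_i$ satisfies $\rho\|a\|_2\le\ip a{b_1}\le6k^2$. So the ellipsoids $W_i$ lie in a ball of radius $O(k^3)$, and there are $k^{O(1)}$ fat rows. The same holds for fat columns.

Write each entry of the sparse matrix as the inner product of its row with a standard basis vector. By Fact~\ref{fact:jl}, the matrix is within $\eps/2$ of one of rank $O(k^{2n/3}\log k)$. Adding the ranks and the errors completes the proof.
\end{proof}

\section{Proof of the Key Lemma}\label{sec:key}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $F=\Pi\,h(M)$ and $A=\Pi L=\sum_a(\Pi u_a)v_a$. Then $A$ has rank at most $R$, and $\|F-A\|_2\le\eps$. By the Eckart--Young theorem and (G3),
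\[
\eps^2\ge\|F\|_2^2-R\|F\|_\op^2\ge\tfrac34\|F\|_2^2.
\]
Hence $\|A\|_2\le\|F\|_2+\eps\le3\eps$.

Since $\pi_t$ is a coupling, $(u,v)\mapsto\int uv\dd\pi_t$ is a well-defined bilinear form on $L^2(X)\times L^2(Y)$. Its value on a finite sum of products therefore does not depend on how the sum is written. The kernel $L-A$ is a sum of products whose first factors lie in $V$. By (G1), its integral against $\pi_t$ is a polynomial $q(t)$ of degree less than $d$.

Take a singular value decomposition $A=\sum_is_i\,u_i'v_i'$, with at most $R$ terms, unit vectors $u_i',v_i'$, and $u_i'\perp V$. By (G2),
\[
\Big|\int L\dd\pi_t-q(t)\Big|\le D^{-1/2}\sum_is_i\le\sqrt{R/D}\,\|A\|_2\le3\eps\sqrt{R/D}.\qedhere
\]
\end{proof}

\end{document}
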